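\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\pp}{\top}
\newcommand{\oo}{\bot}
\newcommand{\adc}{\sqcap}
\newcommand{\add}{\sqcup}
\newcommand{\sqc}{\bigtriangleup}
\newcommand{\sqd}{\bigtriangledown}
\newcommand{\glue}[2]{\mbox{\ooalign{\hfil#1\hfil\cr\hfil#2\hfil\cr}}}
\newcommand{\tgc}{\mathbin{\glue{$\wedge$}{\rule{.4pt}{1.3ex}}}}
\newcommand{\tgd}{\mathbin{\glue{$\vee$}{\rule{.4pt}{1.3ex}}}}
\newcommand{\pst}{\glue{$\scriptstyle\wedge$}{\rule[.9ex]{.4pt}{.9ex}}\,}
\newcommand{\sst}{\glue{$\scriptstyle\underline{\wedge}$}{\rule[.9ex]{.4pt}{.9ex}}\,}
\newcommand{\tgpst}{\glue{$\scriptstyle\wedge$}{\rule{.4pt}{1.8ex}}\,}
\newcommand{\st}{\glue{$\circ$}{\rule[1ex]{.4pt}{.9ex}}\,}
\newcommand{\cst}{\glue{$\circ$}{\rule[1ex]{.4pt}{.9ex}}^{\aleph_0}}
\newcommand{\tgst}{\glue{$\circ$}{\rule[.1ex]{.4pt}{1.8ex}}\,}
\newcommand{\rec}{{!}}
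\newcommand{\clt}{\mbox{\bf CL13}}
\newcommand{\clr}{\mbox{\bf CL13R}}
\newcommand{\Inf}{\mathrm{Inf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definitionn}[theorem]{Definition}
\newtheorem{examplee}[theorem]{Example}
\newenvironment{definition}{\begin{definitionn}\rm}{\end{definitionn}}
\newenvironment{example}{\begin{examplee}\rm}{\end{examplee}}
\newenvironment{proof}{\par{\bf Proof.} }{\ \rule{2mm}{2mm}\par\medskip}

\begin{document}

\title{Eliminating recurrences in computability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\em Computability logic} (CoL) treats formulas as games between a machine and its environment, and asks which of them a machine can always win. Its {\em recurrence} operators, which express unlimited reuse of a resource, have been the chief obstacle to answering this question. We remove the obstacle for elementary-base formulas, those whose atoms stand for classical propositions.

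For every such formula $E$, the parallel, countable branching and uncountable branching recurrences of $E$ are all equivalent to a finite parallel conjunction of copies of $E$. The toggling and toggling-branching recurrences of $E$ are both equivalent to a finite toggling conjunction of copies of $E$. The number of copies is computable from $E$. From this we obtain that {\em elementary-base propositional CoL is decidable}, with negation, all four sorts of conjunction and disjunction, and six sorts of recurrence nested in any way. General atoms may be added outside the nonsequential recurrences. In the absence of sequential recurrence, one new rule turns Japaridze's system $\clt$ into a sound and complete calculus. When the blind quantifiers are added to the elementary-base language, validity remains recursively enumerable.
\end{abstract}

\noindent{\em MSC}: primary: 03B47; secondary: 03B25; 03B70; 03D05; 68Q10; 91A05

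\smallskip
\noindent{\em Keywords}: Computability logic; Game semantics; Recurrence operators; Toggling operators; Decidability

\section{Introduction}

{\em Computability logic} (CoL) was proposed by Japaridze \cite{Jap03,Japfin} as a logic of algorithmic solvability. Its formulas denote games between a machine and its environment. A formula is valid when, however its atoms are interpreted, some machine wins the resulting game. There are two sorts of atoms. {\em Elementary} atoms stand for propositions or predicates, which are games without moves, and {\em general} atoms stand for arbitrary interactive problems. Formulas without general atoms are called {\em elementary-base}. They extend the language of classical logic by new operators only, and the CoL-based systems of arithmetic rest on a logic of this kind \cite{cl12}.

The central technical task of the subject is to determine the valid formulas. At the propositional level, the vocabulary considered in \cite{Japtog} includes $\neg$, $\pp$, $\oo$ and:
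\begin{itemize}
\item {\em Conjunctions and disjunctions}: parallel ($\wedge,\vee$), toggling ($\tgc,\tgd$), sequential ($\sqc,\sqd$) and choice ($\adc,\add$).
\item {\em Recurrences}, each with a dual corecurrence: parallel ($\pst$), countable branching ($\cst$), branching ($\st$), toggling ($\tgpst$), toggling-branching ($\tgst$) and sequential ($\sst$).
\end{itemize}
For the first group the task was completed in \cite{Japtog}, whose system $\clt$ extends those of \cite{Japtocl2,Japseq}. Knowledge of the second group has been partial:
\begin{itemize}
\item The intuitionistic fragment \cite{Propint,Ver} allows a recurrence only in the context $\st E\to F$. The first-order system {\bf CL12} \cite{cl12} allows it only as a prefix of the hypotheses of a sequent.
\item The system {\bf CL15} \cite{taming} axiomatizes uniform validity over general atoms for $\neg,\wedge,\vee$, $\st$ and its dual. It has no choice, sequential or toggling connectives. Over general atoms $\pst$, $\cst$ and $\st$ obey pairwise different laws \cite{Japsep}; see also \cite{Xu}.
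\item For $\tgst$, closure of the static games and a simpler equivalent definition were established in \cite{Qu}, as a preparation for the study of its logic.
\end{itemize}
We know of no earlier decision procedure or complete calculus, even elementary-base, for a language in which a recurrence combines freely with negation and the parallel and choice connectives. Nor do we know of one for a language with a toggling recurrence.

The main result of this paper is that validity is decidable for the whole of the above vocabulary over elementary atoms. General atoms are also allowed outside the nonsequential recurrences, so the language contains that of $\clt$. The reason behind the result is a collapse: on elementary-base formulas, each of the five nonsequential recurrences is equivalent to a {\em finite} conjunction. In particular, the uncountably many threads of $\st E$ are worth exactly as much as some finite number of independent copies of $E$. The collapse also yields a complete calculus for the fragment without sequential recurrence, and it survives the addition of the blind quantifiers.

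The proofs use the theorems of McNaughton \cite{McN}, B\"uchi and Landweber \cite{BL}, and Galvin and Prikry \cite{GP}. The chaining of strategies in Section \ref{sbr} is adapted from the work of van Engelen, Miller and Steel \cite{EMS} on better-quasi-orders. The auxiliary game of that section resembles the token games of \cite{BK}. The diagonal interpretation and the ``molecules'' of Section \ref{sdec} are Japaridze's \cite{Japtocl2,Japtog}.

\section{A quick tour of the recurrences}\label{stour}

In a recurrence of $A$, think of $\pp$ as the provider of a service $A$ and of $\oo$ as its user. In $\pst A$ the user has infinitely many independent sessions, and the provider must win them all. In $\st A$ the user can also fork a session, which holds the provider to the moves already made in it. The games $\tgpst A$ and $\tgst A$ are played in the same two ways, but only one session counts. The user points to that session and may move the pointer finitely often. In $\sst A$ the pointer can only move forward to the next session.

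\subsection{Parallel and branching recurrences}
Let $E$ be $(p\adc q)\add(r\adc s)$. The provider chooses a side, and then the user chooses an atom. The user of $\st E$ can fork after the provider's choice and so obtain $(p\wedge q)\add(r\wedge s)$. Three independent sessions do equally well, because the provider must choose the same side in two of them.

Now let $E$ be $(p\adc q)\tgd(r\adc s)$, so that the provider may change sides, and let $W$ be $(p\wedge q)\tgd(r\wedge s)$. A machine wins $W\to\st E$ by repeating in all threads each switch made in $W$. Conversely, four sessions of $E$ yield $W$. The user chooses in them the pairs $(p,r)$, $(p,s)$, $(q,r)$, $(q,s)$. Whichever sides are currently active, the provider is committed to $p\wedge q$ or to $r\wedge s$, and the user switches in $W$ accordingly. Thus $\st E$ is equivalent to $E\wedge E\wedge E\wedge E$.

Three sessions are too few here. By putting two of them on the left, putting the third on the right and waiting, the provider forces the user to choose $p$ in one of the two and $q$ in the other. These choices are final, and they cannot be made for all three pairs of sessions.

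\subsection{Toggling and sequential recurrences}
The user of $\tgpst(p\adc q)$ needs two sessions, one for each atom, and can then alternate between them. The user of $\sst(p\adc q)$ spends a session on each alternation, so no finite supply of sessions suffices. Sequential recurrence will therefore be handled differently from the other five.

For those five, the number of sessions has to depend on $E$: the formula $p_1\adc\ldots\adc p_n$ needs $n$ of them. This also shows that no collapse can hold for a general atom.

\section{The operations and reductions defined formally}\label{sdef}

For runs, constant games, valuations and the two machine models HPM and EPM we follow \cite{Japfin}. Recall that a run $\Omega$ is a {\bf $\wp$-delay} of a run $\Upsilon$ iff each player makes the same sequence of moves in both, and any move of player $\wp$ that follows a given move of its adversary $\neg\wp$ in $\Upsilon$ also follows it in $\Omega$. A constant game is {\bf static} iff, for each $\wp$, every $\wp$-delay of a $\wp$-won run is $\wp$-won. A run is {\bf $\wp$-illegal} iff $\wp$ makes the first illegal move in it. Such a run is lost by $\wp$.

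\begin{definition}\label{ops} (\cite{Japfin,Japtog,Japsep})
\begin{enumerate}
\item $\neg A$ is $A$ with the roles of the players exchanged. Each disjunction and corecurrence is the De Morgan dual of the corresponding operation below, and $A\to B$ is $\neg A\vee B$.
\item In $A_1\adc\ldots\adc A_n$, player $\oo$ first selects a component, which is then played. If there is no selection, $\pp$ wins.
\item In $A_1\wedge\ldots\wedge A_n$, the move $i.\alpha$ is the move $\alpha$ in $A_i$. Player $\pp$ wins iff it wins every component.
\item $A_1\tgc\ldots\tgc A_n$ has the moves of clause 3 and also {\bf switches} $i\in\{1,\ldots,n\}$, made by $\oo$. The {\bf active} component is the one named by the latest switch, and is initially $A_1$. Player $\pp$ wins iff there are infinitely many switches or it wins the eventually active component. The game $A_1\sqc\ldots\sqc A_n$ is the same, except that the switches must be $2,3,\ldots$ in this order.
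\item $\pst A$, $\tgpst A$ and $\sst A$ are the infinite conjunctions $A\wedge A\wedge\ldots$, $\ A\tgc A\tgc\ldots$ and $A\sqc A\sqc\ldots$.
\item A position of $\st A$ has a finite tree of bit strings, initially just the empty string. Player $\oo$ may {\bf replicate} a leaf $u$, which adds $u0$ and $u1$ to the tree. A {\bf thread} is an infinite bit string. For a node $u$ of the tree, the move $u.\alpha$ makes the move $\alpha$ of $A$ in all threads extending $u$, and must be legal in all of them. Player $\pp$ wins iff it wins $A$ in every thread. The game $\cst A$ is the same, except that only the threads with finitely many $1$s count.
\item $\tgst A$ has the moves of $\st A$ and also switches by $\oo$ to nodes $u$ of the tree. Such a switch makes the thread $u000\ldots$ active. Initially $000\ldots$ is active. Player $\pp$ wins iff there are infinitely many switches or it wins in the eventually active thread.
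\end{enumerate}
\end{definition}

We use the following known properties of static games.

\begin{fact}\label{known}\
\begin{enumerate}
\item All of the above operations preserve the static property {\em \cite{Jap03,Japfin,Japtog,Qu}}.\footnote{The case of $\cst$ follows from that of $\st$. The two games have the same legal runs, so clause 3 takes care of illegal runs, and a delay of a legal run is a delay in each thread.}
\item On static games, HPMs and EPMs can be converted into each other, and machines winning $A$ and $A\to B$ can be combined into one winning $B$. These constructions are effective and do not depend on the games {\em \cite{Jap03,Japfin}}.
\item Let $\Omega$ be a $\wp$-delay of $\Upsilon$. In a constant static game, if $\Omega$ is $\wp$-illegal then so is $\Upsilon$, and if $\Upsilon$ is $\neg\wp$-illegal then so is $\Omega$ {\em \cite[Lemma 4.7]{Jap03}}.
\end{enumerate}
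\end{fact}

We describe strategies as EPMs. So the environment moves only when granted permission, and to {\bf wait} means to grant permission at least once and go on doing so until the awaited event occurs. We assume that the environment makes no illegal moves, since otherwise it loses.

Fix a nonempty set of {\bf worlds}. A {\bf family} $A$ assigns a constant static game $A_w$ to each world $w$. Operations act on families world by world. A {\bf solution} of $A$ is a single machine that ignores its valuation tape and wins every $A_w$. We write $A\preceq B$ iff $A\to B$ has a solution, and $A\equiv B$ iff $A\preceq B$ and $B\preceq A$. All our proofs of such relations construct the solutions effectively. Note that in $A\to B$ the machine has the role of $\oo$ in $A$.

\begin{lemma}\label{copy}
Suppose the machine is $\oo$ in one copy of a constant static game and $\pp$ in another. Suppose it plays {\bf copycat}: its moves in each copy repeat, in order and with arbitrary delays, the environment's moves in the other. Then it is not the first to move illegally. If it eventually repeats every move, it wins at least one of the copies.
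\end{lemma}

\begin{proof}
Let $\Upsilon$ and $\Omega$ be the runs in the first and second copy. If every move is repeated, then $\Omega$ is a $\pp$-delay of $\Upsilon$, which gives the second claim. Now suppose the machine makes the first illegal move. Stop the environment there and let the machine repeat all outstanding moves. Again $\Omega$ is a $\pp$-delay of $\Upsilon$. If the offending move is in $\Omega$, then $\Omega$ is $\pp$-illegal and $\Upsilon$ is not. If it is in $\Upsilon$, then $\Upsilon$ is $\oo$-illegal and $\Omega$ is not. Both cases contradict Fact \ref{known}(3).
\end{proof}

For $k\geq2$, let $A^k$ be $A\wedge\ldots\wedge A$ and let $A^{[k]}$ be $A\tgc\ldots\tgc A$, each with $k$ conjuncts. The symbol $\rec$ ranges over the five {\bf nonsequential} recurrences. The {\bf $k$th truncation} of $\rec A$ is
\[
\rec_kA=\left\{\begin{array}{ll}A^k&\mbox{if $\rec$ is $\pst$, $\cst$ or $\st$;}\\ A^{[k]}&\mbox{if $\rec$ is $\tgpst$ or $\tgst$.}\end{array}\right.
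\]

\begin{lemma}\label{basic}\
\begin{enumerate}
\item The relation $\preceq$ is reflexive and transitive. Negation reverses it, and every other operation of Definition \ref{ops}, apart from the defined $\to$, preserves it. Hence all operations preserve $\equiv$.
\item $\st A\preceq\cst A\preceq\pst A\preceq A^{k+1}\preceq A^k$ and $\tgst A\preceq\tgpst A\preceq A^{[k+1]}\preceq A^{[k]}$.
\item $A^{k+1}\equiv A^k\wedge A$ and $A^{[k+1]}\equiv A^{[k]}\tgc A$.
\end{enumerate}
\end{lemma}

\begin{proof} See Appendix A. \end{proof}

\section{Logic $\clr$}\label{slogic}

{\bf Formulas} are built from $\pp$, $\oo$, elementary atoms $p,q,\ldots$, general atoms $P,Q,\ldots$ and negated atoms, using the eight connectives, the six recurrences and the six corecurrences. Negation of a compound formula is an abbreviation, given by the De Morgan laws. A formula is {\bf tame} iff no general atom lies in the scope of a nonsequential recurrence or corecurrence. Every elementary-base formula is tame. So is every {\bf recurrence-free} formula, that is, one without recurrences and corecurrences.

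An {\bf interpretation} $^*$ sends elementary atoms to predicates and general atoms to static games. It extends to formulas through the operations. A formula $F$ is {\bf valid} iff each $F^*$ is won by some machine, and {\bf uniformly valid} iff one machine, a {\bf uniform solution}, wins all $F^*$.

Until Section \ref{sblind}, a world is an assignment of truth values to the elementary atoms and of constant static games to the general atoms. Each formula thus denotes a family. An interpretation together with a valuation determines a world, so a solution of this family is a uniform solution of the formula. Conversely, every world is an interpretation, so a uniform solution run on a fixed valuation is a solution of the family.

All we need to know about $\clt$ is the following.

\begin{theorem}[Japaridze \cite{Japtog}]\label{jap}
A recurrence-free formula is provable in $\clt$ iff it is valid. A uniform solution can be effectively extracted from a proof.
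\end{theorem}

\begin{definition}
The formulas of $\clr$ are the tame formulas without sequential recurrence and corecurrence. Its rules are those of $\clt$, applied to recurrence-free formulas, together with
\[
\frac{\rec_kE\to\rec_{k+1}E\qquad\qquad H}{F}\quad\mbox{(R)}.
\]
Here $E$ is recurrence-free, $k\geq2$, and $H$ is obtained from $F$ by replacing one occurrence of $\rec E$ by $\rec_kE$, or one occurrence of the corecurrence formula $\neg\rec E$ by $\neg\rec_kE$.
\end{definition}

The rule says that $k$ sessions are as good as unlimited reuse once they are as good as $k+1$ sessions.

\begin{example}
Let $E$ be $(p\adc q)\tgd(r\adc s)$. By Section \ref{stour} we have $E^4\preceq\st E\preceq E^5$, so Theorem \ref{jap} supplies the first two lines of the following proof.
\[\begin{array}{lll}
1.&E^4\to E^5&\clt\\
2.&E^4\to E^4&\clt\\
3.&E^4\to\st E&\mbox{(R): 1, 2}\\
4.&\pst E\to\st E&\mbox{(R): 1, 3}
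\end{array}\]
\end{example}

We can now state the main theorem. Clauses (a) and (b) are proven in Section \ref{sdec}, on the basis of Sections \ref{sfin}--\ref{sbr}. Clause (c) is proven in Section \ref{scomp}.

\begin{theorem}\label{main}\
\begin{description}
\item[(a)] Given an elementary-base formula $E$ and a nonsequential recurrence $\rec$, one can compute a $k$ such that $\rec E\equiv\rec_kE$.
\item[(b)] Validity of tame formulas is decidable. For a valid tame formula, a uniform solution can be effectively constructed. An invalid one is incomputable under some interpretation that sends elementary atoms to $\Delta_3$ predicates of one variable, and general atoms to finite $\adc$-conjunctions of finite $\add$-disjunctions of such predicates.
\item[(c)] A formula of $\clr$ is provable in $\clr$ iff it is valid.
\end{description}
\end{theorem}

Two consequences are immediate, the second by Lemma \ref{basic}.

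\begin{fact}
For tame formulas, validity and uniform validity coincide.
\end{fact}

\begin{fact}
For every elementary-base $E$ we have $\pst E\equiv\cst E\equiv\st E$ and $\tgpst E\equiv\tgst E$. Every formula of $\clr$ is equivalent to a recurrence-free formula.
\end{fact}

The theorem has two limits. For sequential recurrence it gives a decision procedure but no calculus. And for $\pst$, $\cst$ and $\st$ the number $k$ is found by a terminating search, for which we have no explicit bound.

\section{Finite-state games}\label{sfin}

A {\bf label} is a formula of classical logic over the elementary atoms. A set of runs over a finite set of moves is {\bf regular} iff its finite members form a regular language and its infinite members form an $\omega$-regular language. We use the standard effective closure properties of such sets, and two theorems:
\begin{itemize}
\item (McNaughton \cite{McN}) For each $\omega$-regular language one can construct a deterministic finite automaton such that membership of a word depends only on the set of states visited infinitely often.
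\item (B\"uchi and Landweber \cite{BL}) Consider a two-player, turn-based infinite game on a finite graph, whose winner depends only on the set of edges traversed infinitely often. One of the players has a finite-memory winning strategy. That player and such a strategy can be computed.
\end{itemize}

A family $A$ is {\bf regular} iff all $A_w$ have the same legal runs, over a finite set of moves, and these runs are divided into finitely many regular classes with the following property. Each class has a label, and a run of the class is $\pp$-won in $A_w$ iff the label is true in $w$. Regular families are always given by automata and labels.

\begin{lemma}\label{reg}
The families $\pp$, $\oo$ and $p$ are regular. Regular families are effectively closed under negation and the eight connectives.
\end{lemma}

\begin{proof}
The first three families have only the empty run. For negation, exchange the players and negate the labels. For $\wedge$, classify a run by the tuple of the classes of its projections to the components, and take the conjunction of their labels. For $\tgc$ and $\sqc$, the legal runs with infinitely many switches, if any, form a class labeled $\pp$. Any other legal run is classified by the eventually active component and the class of its projection there, whose label it receives. For $\adc$, the empty run is labeled $\pp$, and the other runs are classified by the selected component and their class in it. All these classes are regular, being obtained from regular sets by Boolean operations, prefixing and inverse images under projections. The disjunctions are dual.
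\end{proof}

\begin{definition}
An {\bf arena} $G$ consists of:
\begin{itemize}
\item a finite set of {\bf states}, with an initial state $q_0$;
\item for each state $s$, a finite nonempty set of {\bf questions}, and for each of them a finite nonempty set of {\bf answers};
\item a target state for each {\bf edge} $(s,a,b)$, where $a$ is a question at $s$ and $b$ is an answer to it;
\item a label for each set of edges.
\end{itemize}
We identify $G$ with the following family. Starting at $q_0$, player $\oo$ asks a question, $\pp$ answers it, the play passes to the target of the resulting edge, and so on. No other moves are legal. A finite legal run is lost, in every world, by the player whose turn it is. An infinite legal run is a path $R$. It is $\pp$-won in the worlds satisfying the label of $\Inf(R)$, the set of edges occurring infinitely often in $R$.
\end{definition}

The members of this family are static. Indeed, let $\Omega\neq\Upsilon$ be a $\wp$-delay of a $\wp$-won run $\Upsilon$. After their longest common prefix, $\Upsilon$ continues with a move of $\wp$ and $\Omega$ with a move of $\neg\wp$. If the prefix is illegal, both runs have the same winner. If it is legal, then the next move of $\Upsilon$ is legal, so it is $\wp$'s turn and $\Omega$ is $\neg\wp$-illegal. Every arena is clearly regular.

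\begin{lemma}\label{arena}
For a regular family $A$, one can construct arenas $G\equiv A$ and $G'\equiv\sst A$.
\end{lemma}

\begin{proof}
In $G'$ the players alternate, with $\oo$ moving first. A move is {\em pass}, a move of $A$, or, for $\oo$ only, {\em restart}. The restarts cut a run into sessions. Each session, with the passes deleted, must be a legal run of $A$. A player who stops moving loses. An infinite run with infinitely many restarts is labeled $\pp$. Any other infinite run has the label of its last session.

The legal positions are recognized by a deterministic automaton. The infinite runs with a given label form an $\omega$-regular language, to which McNaughton's theorem applies. Form the product of all these automata. Take as states its states reached after legal positions of even length, and as edges the legal continuations by two moves. Passing is always legal, so questions and answers always exist. The set $\Inf(R)$ determines the label of $R$. Sets of edges not of this form receive the label $\oo$. Thus $G'$ is an arena.

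To solve $\sst A\to G'$, the machine plays copycat between the active copy of $A$ and the current session, and passes when it has nothing to repeat. After a restart it abandons this pair and switches to the next copy. It pairs that copy with the new session, starting with any moves the environment has already made in the copy. If the environment stops moving in $G'$ or restarts infinitely often, the machine wins the consequent. Otherwise Lemma \ref{copy} applies to the last pair.

To solve $G'\to\sst A$, the machine pairs copies with sessions in the same way, and spends one turn on a restart for each switch by the environment. If the environment stops moving in $G'$, it loses the antecedent. If it switches infinitely often, it loses the consequent. Otherwise Lemma \ref{copy} again applies to the last pair.

For $G$, use the same construction and argument without restarts and switches.
\end{proof}

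\section{The collapse of the toggling recurrences}\label{stog}

\begin{proposition}\label{tog}
Let $G$ be an arena with $n$ states and at most $m$ questions at each state, where $m\geq2$. Then $G^{[k]}\preceq\tgst G$ for $k=mn^{n-1}$.
\end{proposition}

{\bf Idea.} View the $k$ copies in the antecedent as tokens on the arena. The environment can return to an old state as often as it likes, so the machine needs a lasting stock of tokens there. Two precautions provide it. First, the machine lets the consequent enter a state only after many tokens have gathered at that state. Second, it records how tokens have been displaced. When a recorded question comes up again, it replays the recorded answer instead of displacing another token. A replay may cost a switch. However, it uses up a record, so only finitely many replays occur once the environment has settled on a thread.

\medskip
\begin{proof}
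Put $N_j=mn^{n-j}$ for $1\leq j\leq n$, so that $k=N_1$. Call the copies of $G$ in the antecedent {\bf tokens}. A token or a thread is {\bf at} the state to which its completed edges lead. The machine maintains:
\begin{itemize}
\item a set $H$ of {\bf admitted} states, initially $\{q_0\}$;
\item a set $D$ of edges, initially empty;
\item a path $\pi$ without repeated states, initially the path of length $0$ at $q_0$.
\end{itemize}
It repeats the following procedure forever.

\medskip
{\bf Procedure} ROUND:
\begin{description}
\item[Step 1:] Wait until the currently active thread $x$ of the consequent has an unanswered question $a$. Let $s$ be the state of $x$, and let $u$ be the leaf that $x$ extends. These values stay fixed during the round. Unless $x$ was also the thread of the previous round, transfer all edges of $\pi$ to $D$ and let $\pi$ be the path of length $0$ at $s$.
\item[Step 2:] If $D$ contains an edge $g=(s,a,b)$ for some $b$, delete it from $D$ and go to Step 4. This event is a {\bf replay}.
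\item[Step 3:] If the active token is not at $s$, switch to a token that is. Ask $a$ in it and wait for an answer $b$. Let $g=(s,a,b)$, and let $t$ be its target. If $t\in H$, go to Step 4. Otherwise the event is a {\bf leak} from $s$ to $t$. In that case admit $t$ if at least $N_{|H|+1}$ tokens are now at $t$, and repeat Step 3 whether or not $t$ was admitted.
\item[Step 4:] Make the move $u.b$ in the consequent. Append $g$ to $\pi$. If this closes a cycle, erase that cycle from $\pi$.
\end{description}

The move of Step 4 is legal even if $u$ has meanwhile been replicated, because every thread extending $u$ is still waiting for an answer to $a$. After Step 1, the path $\pi$ ends at $s$. Indeed, either $\pi$ has just been reset, or it ends at the target of the edge last completed in $x$. So Step 4 is meaningful.

We must show that Step 3 always finds a token. For a state $q$, let $\ell(q)$ be the number of leaks from $q$ so far. Let $\mathit{in}(q)$ and $\mathit{out}(q)$ count the edges of $D$ and $\pi$ that enter and leave $q$. The following conditions hold between rounds and on each entry to Step 3.
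\begin{description}
\item[Condition (i):] Every thread is at an admitted state, and both ends of every edge of $D$ or $\pi$ are admitted.
\item[Condition (ii):] For each state $q$ and question $c$ at $q$, there is at most one occurrence of an edge $(q,c,\cdot)$ in $D$ and $\pi$ together.
\item[Condition (iii):] If $q$ is the $j$th admitted state, then at least $N_j-\ell(q)+\mathit{in}(q)-\mathit{out}(q)$ tokens are at $q$.
\end{description}
Condition (i) holds because Step 4 only uses edges with admitted targets. It implies that no token leaves a state before that state is admitted.

For Condition (ii), note that a transfer or a replay only moves edges between $\pi$ and $D$. A new edge $(s,a,b)$ comes from Step 3. In that case $D$ has no edge $(s,a,\cdot)$. Neither has $\pi$, since it ends at $s$ and repeats no state.

Condition (iii) holds at the moment when $q$ is admitted, since then $\ell(q)=\mathit{in}(q)=\mathit{out}(q)=0$. Moving edges between $\pi$ and $D$, or erasing a cycle, does not change $\mathit{in}(q)-\mathit{out}(q)$. A movement of a token is either a leak, counted by $\ell$, or is matched by appending its edge to $\pi$. So the condition is preserved.

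Let $j<n$. After the $j$th admission, each of the $n-j$ remaining states receives at most $N_{j+1}$ leaks. This is because tokens stay at such a state until it is admitted, and all later thresholds are at most $N_{j+1}$. Hence at most $(n-j)N_{j+1}$ leaks follow the $j$th admission. None follows the $n$th. In particular, the total number of leaks is finite.

Now consider an entry to Step 3, with $s$ the $j$th admitted state. There is no edge $(s,a,\cdot)$ in $D$ or $\pi$, so $\mathit{out}(s)\leq m-1$ by Condition (ii). If $j<n$, then
\[N_j-\ell(s)\ \geq\ N_j-(n-j)N_{j+1}\ =\ jN_{j+1}\ \geq\ m.\]
If $j=n$, then $N_j-\ell(s)=m$. By Condition (iii), some token is at $s$.

It remains to see that the machine wins in every world. If the environment switches infinitely often, the machine wins the consequent. So let $x$ be the eventually active thread. If the machine waits forever in Step 1, then the run in $x$ is finite with $\oo$ to move, and the machine wins the consequent. If it waits forever in Step 3, then the environment leaves a question unanswered in the eventually active token, and loses the antecedent.

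In the remaining case there are infinitely many rounds, since there are finitely many leaks. From some point on all rounds concern $x$. After that, nothing is added to $D$, so there are finitely many replays. Consider the rounds that begin after this point and after the last replay and the last leak. In each of them the active token and $x$ traverse the same edge. They therefore begin the next round at the same state, and no further switch is needed. So the machine switches finitely often, and the paths of the eventually active token and of $x$ have a common tail. These paths have the same label. Hence in every world the antecedent is $\pp$-won iff the consequent is.
\end{proof}

\section{The collapse of the parallel and branching recurrences}\label{sbr}

Fix an arena $G$. All infinite paths in this section start at $q_0$.

\medskip
{\bf Idea.} To solve $G^k\to\st G$, the machine questions the environment in the $k$ copies according to fixed strategies. It tries to answer in the consequent so that every thread behaves, in the limit, like one of those copies. If this is impossible, the opponent has a strategy that defeats every attempt at imitation. The questions asked by that strategy can then be used in one more copy. Ramsey theory shows that copies cannot be added in this way forever.

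\subsection{The imitation game}

A {\bf tester} is a finite-memory strategy for asking the questions in $G$. A path {\bf obeys} a tester iff all its questions are the ones prescribed by it. Given testers $\tau_1,\ldots,\tau_k$, where $k\geq0$, the game $I(\tau_1,\ldots,\tau_k)$ is played between Spoiler and Imitator. They build {\bf test paths} $R_1,\ldots,R_k$ and a {\bf main path} $R$. Each round adds one edge to each path, in this order:
\begin{enumerate}
\item For each $i$, the tester $\tau_i$ asks its next question on $R_i$, and Spoiler answers it.
\item Spoiler asks a question on $R$.
\item Imitator answers that question.
\end{enumerate}
Imitator wins iff $\Inf(R)=\Inf(R_i)$ for some $i$. Since the testers have finite memory, this is a game on a finite graph, and the B\"uchi--Landweber theorem applies to it.

\begin{lemma}\label{imit}
One can compute testers $\tau_1,\ldots,\tau_k$, with $k\geq2$, and a finite-memory winning strategy for Imitator in $I(\tau_1,\ldots,\tau_k)$.
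\end{lemma}

\begin{proof}
For $j=1,2,\ldots$, solve the game $I(\tau_1,\ldots,\tau_{j-1})$. If Imitator wins, stop. Imitator loses when there are no testers, and if there is just one we may list it twice.

If Spoiler wins, compute a finite-memory winning strategy $S_j$ for Spoiler. In a play that follows $S_j$, everything is determined by Imitator's answers. Hence the questions that $S_j$ asks on the main path form a tester. Let this be $\tau_j$, and continue.

Suppose the process never stops. Let $i<j$, and let $R$ be an infinite path obeying $\tau_j$. Let Imitator give the answers of $R$ against $S_j$. The main path of this play is $R$. Denote its $i$th test path by $\sigma_{i,j}(R)$. That path obeys $\tau_i$. Since $S_j$ wins,
\begin{equation}\label{diff}
\Inf(\sigma_{i,j}(R))\neq\Inf(R).
\end{equation}
Since Imitator moves last in each round, we also have, for every $h\geq0$:
\begin{equation}\label{ahead}
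\mbox{\em the first $h+1$ edges of $\sigma_{i,j}(R)$ are determined by the first $h$ edges of $R$.}
\end{equation}

Let $Z=\{z_0<z_1<\ldots\}$ be an infinite set of positive integers. There is exactly one sequence of infinite paths $R^Z_0,R^Z_1,\ldots$ such that each $R^Z_r$ obeys $\tau_{z_r}$ and
\[R^Z_r=\sigma_{z_r,z_{r+1}}(R^Z_{r+1}).\]
Indeed, by (\ref{ahead}), the first $h$ edges of all these paths determine, and can be extended to, the first $h+1$ edges of all of them. The same induction shows that the first $h$ edges of $R^Z_r$ depend only on $z_r,\ldots,z_{r+h}$. So the map $Z\mapsto R^Z_0$ is continuous in the usual product topologies. Consequently
\[c(Z)=\Inf(R^Z_0)\]
is a Borel coloring of the infinite sets with finitely many colors.

The Galvin--Prikry theorem \cite{GP} states that, for any such coloring, there is an infinite set all of whose infinite subsets have the same color. Let $Z$ be such a set, and let $Z'=Z\setminus\{z_0\}$. By uniqueness, $R^{Z'}_0=R^Z_1$. Then (\ref{diff}) gives $c(Z)\neq c(Z')$, a contradiction.
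\end{proof}

\subsection{Imitating in all threads at once}

\begin{proposition}\label{br}
One can compute a $k$ such that $G^k\preceq\st G$.
\end{proposition}

\begin{proof}
Take the testers $\tau_1,\ldots,\tau_k$ and Imitator's strategy $T$ from Lemma \ref{imit}. The machine works in stages $h=1,2,\ldots$.

At stage $h$ it asks, in each copy $i$ of the antecedent, the $h$th question of $\tau_i$. It waits until all $k$ questions are answered. The first $h$ edges of $k$ test paths are now known. Next it goes through the finitely many leaves $u$ of the consequent. Suppose that the threads extending $u$ have an unanswered question, and that it is their $j$th question with $j\leq h$. Then the machine makes the move $u.b$. Here $b$ is the answer given by $T$ in round $j$, when the test paths are those of the antecedent and the main path is the one played in these threads.

If some stage never ends, the environment has left a question unanswered in one of the copies, and it loses the antecedent in every world. Otherwise the antecedent yields infinite paths $R_1,\ldots,R_k$, and every question in every thread is eventually answered.

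Consider a world in which the antecedent is $\pp$-won, so that the labels of all $\Inf(R_i)$ are true. Let $x$ be any thread. If the run in $x$ is finite, it is $\oo$'s turn there, and $\pp$ wins it. If it is an infinite path $R$, then $R_1,\ldots,R_k,R$ form a play that follows $T$. Hence $\Inf(R)=\Inf(R_i)$ for some $i$, and $\pp$ again wins in $x$. Thus the consequent is $\pp$-won.
\end{proof}

\section{The decidability of validity}\label{sdec}

\subsection{From formulas to arenas}

\begin{lemma}\label{nf}
For each elementary-base formula one can construct an equivalent arena.
\end{lemma}

\begin{proof}
Propositions \ref{tog} and \ref{br}, with Lemma \ref{basic}(2), give the following:
\begin{equation}\label{coll}
\mbox{\em for each arena $G$ and nonsequential $\rec$, one can compute $k$ with $\rec G\equiv\rec_kG$.}
\end{equation}
We argue by induction on the formula, replacing equivalent families by Lemma \ref{basic}(1). By Lemma \ref{arena}, it suffices at each step to find an equivalent regular family. Literals, constants and connectives are covered by Lemma \ref{reg}. Suppose $E\equiv G$ for an arena $G$. Then $\sst E\equiv\sst G$, and Lemma \ref{arena} applies. Also $\rec E\equiv\rec G\equiv\rec_kG$ by (\ref{coll}), and the last family is regular by Lemma \ref{reg}. For a corecurrence of $E$, replace $\neg G$ by an equivalent arena, treat the corresponding recurrence as above, and negate the result.
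\end{proof}

With $G$ and $k$ as in this proof, $\rec E\equiv\rec_kG\equiv\rec_kE$. This proves Theorem \ref{main}(a).

\begin{lemma}\label{dich}
Given an elementary-base formula $E$, one can effectively either construct a solution of $E$, or establish that $E^*$ is incomputable for some interpretation $^*$ by $\Delta_3$ predicates of one variable.
\end{lemma}

\begin{proof}
Construct an arena $G\equiv E$. Consider the infinite game on $G$ in which the answering player wins a path $R$ iff the label of $\Inf(R)$ is a tautology. Solve it by the B\"uchi--Landweber theorem. If the answering player wins, its finite-memory strategy is a solution of $G$, and so yields a solution of $E$.

Otherwise there is a tester $\tau$ such that no infinite path obeying $\tau$ has a tautological label. For each set $X$ of edges, fix a world $w_X$, chosen so that it falsifies the label of $X$ whenever this is possible. Let ${\cal N}_1,{\cal N}_2,\ldots$ be an effective list of all HPMs. Fix a variable $z$, and let $e_c$ be the valuation sending $z$ to $c$ and every other variable to $1$.

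Let ${\cal N}_c$ play $G$ on $e_c$ against the environment that asks the questions of $\tau$, each as soon as its turn comes. If the run is an infinite path $R$, put $X_c=\Inf(R)$. If ${\cal N}_c$ stops answering or moves illegally, put $X_c=\emptyset$. In either case ${\cal N}_c$ loses in the world $w_{X_c}$.

Define $p^*(z)$ to be true iff $p$ is true in $w_{X_z}$. The above run is computable uniformly in $c$. An edge belongs to $X_c$ iff it ends arbitrarily long legal prefixes of the run, which is a $\Pi_2$ condition. So $p^*$ is a Boolean combination of $\Pi_2$ predicates, and hence is $\Delta_3$.

Let $G^*$ be the game whose instance at a valuation with $z=c$ is the member of $G$ for the world $w_{X_c}$. Each ${\cal N}_c$ fails to win $G^*$ on $e_c$, so $G^*$ is incomputable. A solution of $E\to G$ wins $E^*\to G^*$. By Fact \ref{known}(2), $E^*$ is incomputable as well.
\end{proof}

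\subsection{General atoms}

Let $F$ be tame, and let $m\geq2$ bound the number of occurrences of general atoms in it. For each general atom $P$ of $F$, take new elementary atoms $p_{ij}$, where $1\leq i,j\leq m$. As in \cite{Japtocl2,Japtog}, form the {\bf molecule}
\[\check P=(p_{11}\add\ldots\add p_{1m})\adc\ldots\adc(p_{m1}\add\ldots\add p_{mm}).\]
Let $\check F$ be the elementary-base formula obtained from $F$ by replacing each $P$ by $\check P$.

\begin{lemma}\label{mol}
From a solution of $\check F$ one can construct a solution of $F$.
\end{lemma}

\begin{proof}
Let the HPM $\cal M$ solve $\check F$. Our machine simulates a play of $\check F$ by $\cal M$. It relays, in both directions, all moves made outside the general literals and the molecules. Inside the molecules it acts as the imaginary environment of $\cal M$, in the way described below.

Sequential recurrences and corecurrences create copies of a general literal, which we call its {\bf instances}. A literal outside their scope has one instance. Instances in the real play correspond to instances of molecules in the imaginary play. An instance is {\bf live} at a given time iff every choice connective above it has been resolved in its favor, and it lies in the active copy of every sequential recurrence or corecurrence above it. At most $m$ instances are live at any time, and the times at which a given instance is live form an interval.

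Two indices are selected in a molecule, first $i$ and then $j$. The environment selects $i$ in a positive instance $\check P$, and $j$ in a negative instance $\neg\check P$. The other index is selected by $\cal M$. Whenever the imaginary environment is due to select a first (second) index in a live instance, it takes a number that is not the first (second) index of any other live instance. Such a number exists.

Two instances are {\bf matched} when they are simultaneously live and have been brought down to $p_{ij}$ and $\neg p_{ij}$ for the same atom $p_{ij}$. From that moment on, the machine plays copycat between the corresponding real instances of $P$ and $\neg P$. It makes no other moves in general literals.

No instance is matched twice. Suppose $J$ is matched with two instances $K_1$ and $K_2$. These have the same sign and received the same index from the imaginary environment, say $K_1$ first. When $K_2$ received it, $K_1$ must have ceased to be live. So the match of $J$ with $K_1$ had already happened, and $J$ already carried that index. Moreover, $J$ was live at that time, since it is live at an earlier match and at a later one. But then the index could not have been given to $K_2$. Thus the copycats do not interfere with each other, and by Lemma \ref{copy} the machine moves legally.

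Fix a world and a play. Call an instance {\bf final} iff it is live from some time on. By induction on $F$, once the relayed moves and the truth values of the elementary atoms of $F$ are fixed, the outcome of the play is a monotone function of the outcomes in the final instances. It is the same function for the real and the imaginary play.

No two final instances of the same sign come down to the same literal. Indeed, when the later one received its index from the imaginary environment, the earlier one was live. We assign truth values to the new atoms as follows.
\begin{itemize}
\item If final instances come down to both $p_{ij}$ and $\neg p_{ij}$, they are matched. Make $p_{ij}$ true iff the machine wins the real positive instance. If $p_{ij}$ is false, the machine wins the real negative instance, by Lemma \ref{copy}.
\item If only one of the two literals is reached in a final instance, make that literal false. If neither is, the value is arbitrary.
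\end{itemize}
A final instance that does not come down to a literal is lost by $\cal M$, because the imaginary environment always makes its selection there. So every final instance won in the imaginary play is won in the real play. Since $\cal M$ wins under every assignment, our machine wins the real play.
\end{proof}

Apply Lemma \ref{dich} to $\check F$. If it produces a solution, Lemma \ref{mol} gives a uniform solution of $F$. Otherwise $\check F^*$ is incomputable for an interpretation $^*$ as in Lemma \ref{dich}. Extend $^*$ by putting $P^*=\check P^*$. Then $F^*=\check F^*$, so $F$ is not valid. This proves Theorem \ref{main}(b).

\section{The soundness and completeness of $\clr$}\label{scomp}

\begin{lemma}\label{stab}
Let $E$ be elementary-base. Then $\rec_kE\equiv\rec E$ iff $\rec_kE\preceq\rec_{k+1}E$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(2), $\rec E\preceq\rec_jE$ for all $j$. This gives the direction from left to right. For the converse, let $\diamond$ be $\wedge$ or $\tgc$, according to $\rec$. If $\rec_jE\preceq\rec_{j+1}E$, then Lemma \ref{basic} gives
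\[\rec_{j+1}E\ \equiv\ \rec_jE\diamond E\ \preceq\ \rec_{j+1}E\diamond E\ \equiv\ \rec_{j+2}E.\]
By induction, $\rec_kE\preceq\rec_jE$ for all $j\geq k$. By Theorem \ref{main}(a) and Lemma \ref{basic}(2), $\rec_jE\preceq\rec E$ for all sufficiently large $j$. Hence $\rec_kE\preceq\rec E$.
\end{proof}

For soundness, we show by induction on proofs that every theorem of $\clr$ has a solution. A recurrence-free theorem of $\clr$ is a theorem of $\clt$, so Theorem \ref{jap} applies to it. Any other theorem $F$ is obtained by (R), where $E$ is elementary-base because $F$ is tame. By the first premise and Lemma \ref{stab}, $\rec_kE\equiv\rec E$. By Lemma \ref{basic}(1), $H\equiv F$. So a solution of $H$ yields one of $F$.

For completeness, let $F$ be a valid formula of $\clr$. We argue by induction on the number of occurrences of recurrences and corecurrences in $F$. If there are none, Theorem \ref{jap} applies. Otherwise take an innermost one, $\rec E$ or $\neg\rec E$. Then $E$ is recurrence-free and elementary-base. Take $k$ from Theorem \ref{main}(a). By Lemma \ref{stab}, the recurrence-free formula $\rec_kE\to\rec_{k+1}E$ is valid, and hence is provable in $\clt$. The other premise $H$ of (R) is equivalent to $F$, so it is valid by Fact \ref{known}(2). It has one occurrence fewer, so it is provable. Now (R) yields $F$. This completes the proof of Theorem \ref{main}.

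\section{Blind quantifiers}\label{sblind}

Finally, extend the elementary-base language by atoms $p(x_1,\ldots,x_n)$, whose arguments are variables, and by the blind quantifiers $\forall$ and $\exists$. There is no equality symbol. The game $\forall xA$ has the same legal runs as $A$, and $\pp$ wins such a run iff it wins it in $A$ for every value of $x$ \cite{Japfin}. The quantifier $\exists$ is dual. Quantifiers and recurrences may be nested in any way. This language contains classical predicate logic, so its validity problem is undecidable. It is, however, no harder than the classical one.

\begin{theorem}
Given a sentence $F$ of this language, one can compute a finite list of classical first-order sentences such that the following are equivalent: $F$ is valid; $F$ is uniformly valid; some sentence on the list is classically valid. In particular, the set of valid sentences is recursively enumerable.
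\end{theorem}

\begin{proof}
Let a world now be a structure with domain $\{1,2,\ldots\}$ together with a valuation, and let labels be first-order formulas. Sections \ref{sdef} and \ref{sfin}--\ref{sbr} apply unchanged, since they use nothing about worlds and labels beyond the Boolean operations. In every family that arises, the legal runs are the same in all worlds.

The operation $\forall x$ preserves the static property \cite{Jap03}. It preserves regularity: keep the classes and prefix each label with $\forall x$. It also preserves $\preceq$. Indeed, a solution of $A\to B$ generates the same runs whatever the world is, so it is itself a solution of $\forall xA\to\forall xB$. The same holds for $\exists x$. The proof of Lemma \ref{nf} therefore gives an arena $G\equiv F$, whose labels are sentences.

For each collection $\cal X$ of sets of edges, decide whether the answering player can force $\Inf(R)\in{\cal X}$. If it can, put the conjunction of the labels of the members of $\cal X$ on the list. If a sentence on the list is classically valid, the corresponding finite-memory strategy solves $G$. Then $F$ is uniformly valid, and hence valid.

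Suppose no sentence on the list is classically valid. Then the answering player cannot force a classically valid label, so some tester forces an invalid one. As there is no equality, each invalid label has a countermodel with domain $\{1,2,\ldots\}$. Use these countermodels as the $w_X$ in the proof of Lemma \ref{dich}, with a variable $z$ not occurring in $F$. Interpret $p(x_1,\ldots,x_n)$ as the predicate saying that $p$ holds of $x_1,\ldots,x_n$ in $w_{X_z}$. Dependence on such an additional variable is permitted in interpretations \cite{Japfin}. The argument of Lemma \ref{dich} shows that $F$ is incomputable under this interpretation.
\end{proof}

\appendix
\section{Proof of Lemma \ref{basic}}

{\em CLAUSE 1.} Copycat solves $A\to A$ and $(A\to B)\to((B\to C)\to(A\to C))$. With Fact \ref{known}(2), this gives reflexivity and transitivity. A solution of $A\to B$ becomes one of $\neg B\to\neg A$ when the two disjuncts are exchanged. By duality, it remains to consider the conjunctions and the recurrences.

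Suppose the HPM ${\cal M}_i$ solves $A_i\to B_i$. For $\adc$, wait for the environment to select an $i$ in the consequent, select the same $i$ in the antecedent, and follow ${\cal M}_i$.

For $\wedge$, $\tgc$ and $\sqc$, simulate each ${\cal M}_i$ on the $i$th pair of components, and repeat in the antecedent each switch made in the consequent. For $\pst$, $\tgpst$ and $\sst$, do the same, dovetailing infinitely many simulations of one machine. In each pair the run is a $\pp$-delay of a run generated by ${\cal M}_i$. So $B_i$ is $\pp$-won whenever $A_i$ is. As the two sides have the same switches, the consequent is $\pp$-won whenever the antecedent is.

For $\st$, $\cst$ and $\tgst$, let $\cal M$ solve $A\to B$. Repeat in the antecedent each replication and each switch made in the consequent, so that the two sides have the same tree. Keep a simulation of $\cal M$ for each leaf, and duplicate it when the leaf is replicated. Report a move made by the environment at a node $v$ to the simulations at all leaves extending $v$. Make the moves of the simulation at a leaf $u$ with the address $u$. Between two grants of permission, advance every simulation by one step. Then, along every thread, the runs in $A$ and $B$ together form a run generated by $\cal M$. So in each thread $B$ is $\pp$-won whenever $A$ is. This suffices for all three operations.

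\medskip
{\em CLAUSE 2.} Copycat solves $\st A\to\cst A$, since the two games have the same legal runs and every $\pp$-won run of the first is $\pp$-won in the second.

For $\cst A\to\pst A$ and $\tgst A\to\tgpst A$, the machine successively replicates the leaves $\epsilon,1,11,\ldots$ of the antecedent. It plays copycat between the leaf $1^{i-1}0$ and the $i$th copy in the consequent. The thread $1^{i-1}000\ldots$ has finitely many $1$s, so it counts in $\cst A$. In the toggling case, a switch to $i$ is answered by a switch to $1^{i-1}0$, once that node has been created. The initially active thread is paired with the initially active copy. In both cases Lemma \ref{copy} gives the result.

The remaining relations hold by copycat, with switches repeated and the surplus copies in the antecedent ignored.

\medskip
{\em CLAUSE 3.} Pair the $k+1$ copies of $A$ on the two sides in order, and play copycat in each pair. This suffices for $\wedge$. For $\tgc$, call a copy in $A^{[k]}\tgc A$ active iff it is reached by descending through active components. The machine keeps active in the antecedent the partner of the copy that is active in the consequent. It needs at most two switches each time the latter copy changes, and none otherwise.

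Suppose that copy changes infinitely often. Then the environment switches infinitely often in the outer conjunction of the consequent, or in an inner conjunction that is eventually active. In both cases it loses the consequent. Otherwise the machine switches finitely often, and Lemma \ref{copy} applies to the eventually active pair. Infinitely many switches by the environment that leave the active copy unchanged can only turn the consequent into a win for the machine.

\end{document}
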